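# Topological adelic curves: short proofs for algebraic coverings and Harder-Narasimhan filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Sédillot's two structure theorems on topological adelic curves: the existence of algebraic coverings, and the existence and uniqueness of Harder-Narasimhan filtrations. Coverings are built in one step from the Haar measure. The filtration follows from one inequality between determinants and the choice of one maximal subspace, and the same argument gives its Nevanlinna theoretic variant. Both theorems are obtained under weaker hypotheses. We also show by examples that each of the original statements needs a small correction.

## Introduction

### Motivations and background

#### Topological adelic curves

Chen and Moriwaki [CM19] do Arakelov geometry over a field equipped with a measure space of absolute values. To reach uncountable fields and Nevanlinna theory, Sédillot [Séd25] uses instead a topological space of pseudo-absolute values carrying a Borel measure. The theory rests on the first two theorems of that article. Its Theorem 1 extends a curve to every algebraic extension of the base field. Its Theorem 2 provides Harder-Narasimhan filtrations.

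#### Algebraic coverings

The construction in ([Séd25], §4) adapts ([CM19], §3.3-3.4). It assigns explicit weights in a finite separable extension, then treats inseparable extensions and towers, and finally passes to a projective limit.

Averaging over the Galois group is a known alternative. Allcock and Vaaler use it for a discrete set of places ([AV08], §4). Ben Yaacov, Destic, Hrushovski and Szachniewicz use it for Radon measures ([BDHS24], Lemma 10.4 and the comment following it). Both obtain the measure from a functional on continuous functions, so neither covers an arbitrary Borel measure on a Hausdorff space.

#### Harder-Narasimhan filtrations

For non-Hermitian norms the Arakelov degree is not additive, and the classical proof fails. Chen and Moriwaki get around this with $\mathbb R$-filtrations ([CM19], Theorem 4.3.58), and Li [Li21] gives a categorical treatment. Chen and Jeannin [CJ23] attach a minimax value to each subquotient and repeatedly extract an optimal subobject. Their proof is the one formalised in [Yua25] and used in the formalisation accompanying [CY26]. Sédillot also applies their theorem, after setting up domination and regularity for the operations on pseudo-norm families ([Séd25], §5-6).

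### Goal

Our aim is to prove both theorems from the definitions. We use no result of the works above, only textbook facts on valuations and measures. The later theorems of [Séd25], on direct images and heights over projective schemes, are not treated.

### Content of the article

#### First part

**Theorem 1.** *Let $S=(K,\phi:\Omega\to M_K,\nu)$ be a topological adelic curve and let $L/K$ be algebraic. Put $\Omega_L:=\Omega\times_{M_K}M_L$.*

1. *There is a Borel measure $\nu_L$ making $S_L=(L,\Omega_L\to M_L,\nu_L)$ a topological adelic curve with a morphism $S_L\to S$. If $S$ is proper, so is $S_L$.*
2. *If $L/K$ is normal with automorphism group $G$, then $\nu_L$ is $G$-invariant and $\Omega_L/G\to\Omega$ is a homeomorphism.*
3. *If moreover $\nu$ is Radon, then $\nu_L$ is the only $G$-invariant Radon measure with image $\nu$. If $\nu$ is also $\sigma$-finite, it is the only $G$-invariant Borel measure with image $\nu$.*

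In [Séd25], assertions (2) and (3) require a Galois extension and perfect residue fields. Uniqueness is stated there without naming a class of measures. Among all Borel measures it can fail when $\nu$ is not $\sigma$-finite (§A.2).

What we add to the averaging method is the observation that the Haar average of an open set is lower semi-continuous on $\Omega$. It can therefore be integrated against any Borel measure. No local degrees, case distinctions or limits of measures are needed.

#### Second part

A non-zero adelic vector bundle $W$ is *semistable* if $\widehat\mu_{\min}(F)\le\widehat\mu_{\min}(W)$ for every non-zero subspace $F\subset W$.

**Theorem 2.** *Let $\overline E$ be an adelic vector bundle on a proper topological adelic curve. There is exactly one flag $0=E_0\subsetneq\dots\subsetneq E_n=E$ whose quotients $E_i/E_{i-1}$ are semistable and satisfy*
$$\widehat\mu_{\min}(E_1/E_0)>\dots>\widehat\mu_{\min}(E_n/E_{n-1}).$$
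*If the pseudo-norms are Hermitian at the Archimedean points and ultrametric at the others, the same holds with $\widehat\mu$ in place of $\widehat\mu_{\min}$ in these inequalities.*

The first assertion does not need the ultrametric hypothesis of [Séd25]. That article prints the inequalities with $\widehat\mu$ even for non-Hermitian norms, whereas the theorem of [CJ23] that it invokes yields $\widehat\mu_{\min}$. The correction is necessary: with $\widehat\mu$, both existence and uniqueness fail over $\mathbb Q$ (§A.1).

The proof starts from the top of the flag:

> $E_{n-1}$ is any maximal subspace $F$ such that $\widehat\mu_{\min}(F)>\widehat\mu_{\min}(E)$.

Such a subspace exists for dimension reasons. We thus never need to show that a supremum of slopes is finite or attained, and no $\mathbb R$-filtration or minimax value appears. On the analytic side, one formula for determinants replaces the study of operations on pseudo-norm families.

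Several ingredients are known. The formula for determinants comes from [CM19], and [Séd25] also uses it to prove semi-continuity. Versions of the inequalities (E) and (Q) of §4.1 appear in ([CJ23], §2.2). They are the closure properties of a torsion class, whose link with Harder-Narasimhan theory is studied in [Tre18]. Building the filtration from the quotient side is familiar when the degree is additive ([Bri07], Proposition 2.4).

## Conventions and notation

- A *pseudo-absolute value* on a field $K$ is a subadditive map $|\cdot|:K\to[0,+\infty]$ with $|0|=0$, $|1|=1$, and $|ab|=|a||b|$ unless $\{|a|,|b|\}=\{0,+\infty\}$. It amounts to a valuation ring $A=\{|\cdot|<+\infty\}$, with maximal ideal $\mathfrak m=\{|\cdot|=0\}$, and an absolute value on $\kappa=A/\mathfrak m$. We write $\widehat\kappa$ for the completion.
- By Ostrowski's theorem, this absolute value is ultrametric or is a power of one induced by an embedding in $\mathbb C$. Hence
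$$|a_1+\dots+a_n|\le\max\{1,|n|\}\cdot\max_i|a_i|.\tag{0}$$
- $M_K$ is the space of pseudo-absolute values, with the topology of pointwise convergence. It is closed in $[0,+\infty]^K$, hence compact Hausdorff.
- A *topological adelic curve* $S=(K,\phi:\Omega\to M_K,\nu)$ consists of a Hausdorff space $\Omega$, a continuous map $\phi:\omega\mapsto|\cdot|_\omega$, and a Borel measure $\nu$ for which $\log|a|_\omega$ is integrable for every $a\in K^\times$. We put $d_S(a):=\int\log|a|_\omega\,d\nu$. The curve is *proper* if $d_S=0$.
- A *morphism* $S'\to S$ over a field extension $K'/K$ has two components. The first is a continuous map $\pi:\Omega'\to\Omega$, compatible with restriction to $K$, such that $\pi_*\nu'=\nu$. The second is a linear map $I:L^1(\nu')\to L^1(\nu)$ that preserves integrals and satisfies $I(g\circ\pi)=g$.
- A *Radon* measure is a locally finite Borel measure that is inner regular with respect to compact sets.

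# Part 1. Algebraic coverings

In this part $S$ and $L/K$ are as in Theorem 1. Let $N$ be a normal closure of $L/K$, and let $\lambda$ be the Haar probability measure of the profinite group $G=\operatorname{Aut}(N/K)$.

## 1. Action of the Galois group

The group $G$ acts on the right on $M_N$ and $\Omega_N$ by $|f|_{x\sigma}:=|\sigma f|_x$. The action is jointly continuous, because $\sigma\mapsto\sigma f$ is locally constant. We determine its orbits (§1.1) and its quotient (§1.2).

### 1.1. Extension of pseudo-absolute values

**Lemma 1.1.1.** *The extensions to $N$ of any $v\in M_K$ form one non-empty $G$-orbit.*

*Proof.* Let $C$ be an algebraic closure of $\widehat\kappa$, with its canonical absolute value. We use two classical facts:

- a place with values in an algebraically closed field extends to every larger field ([Bou], Chapter VI, §2);
- every extension of the absolute value of $\kappa$ to an algebraic extension is induced by a $\kappa$-embedding into $C$ ([Neu99], Chapter II, (8.1)).

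By the second fact, the extensions of $v$ are the maps $|p(\cdot)|$, where $p:N\to\mathbb P^1(C)$ is a place extending $K\to\mathbb P^1(\kappa)$. By the first, such places exist. It remains to show that any two of them, $p$ and $q$, are conjugate. This is also classical, and we prove it by Kronecker's method of indeterminates.

Given a non-zero polynomial $Q$ over $N$, rescale it so that $p$ is finite on all coefficients and non-zero on one, and apply $p$. The result $[Q]_p$ is defined up to $C^\times$ and is multiplicative in $Q$. For $f_1,\dots,f_n\in N$, consider the linear form
$$\ell=\sum_{J\subset\{1,\dots,n\}}\Big(\prod_{i\in J}f_i\Big)T_J .$$
The coefficients of $[\ell]_p$ are the Segre coordinates of $(p(f_1),\dots,p(f_n))\in\mathbb P^1(C)^n$.

The norm $Q$ of $\ell$ from $K(f_1,\dots,f_n)$ to $K$ is a product of conjugates $\sigma\ell$, one of which is $\ell$. Its coefficients lie in $K$, so $[Q]_p=[Q]_q$. By unique factorisation, $[\ell]_q=[\sigma\ell]_p$ for some $\sigma\in G$. This means that $q(f_i)=p(\sigma f_i)$ for all $i$. By compactness of $G$, a single $\sigma$ works for all elements of $N$. ∎

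### 1.2. The quotient space

**Proposition 1.2.1.** *The projection $\pi:\Omega_N\to\Omega$ is proper and open, and it induces a homeomorphism $\Omega_N/G\cong\Omega$.*

*Proof.* The space $\Omega_N$ is closed in $\Omega\times M_N$, and $M_N$ is compact. So $\pi$ is proper, and in particular closed. By Lemma 1.1.1 it is surjective and its fibres are the orbits. It is therefore the quotient map by $G$, and such a map is open. ∎

## 2. The adelic measure

We construct $\nu_L$ (§2.1), check the product formula (§2.2) and prove uniqueness (§2.3). The projection $\Omega_L\to\Omega$ is also denoted by $\pi$.

### 2.1. Construction

For $\omega\in\Omega$, choose $x\in\Omega_N$ above $\omega$. For a Borel set $B\subset\Omega_L$, put
$$P_\omega(B):=\lambda\{\sigma\in G:(x\sigma)|_L\in B\}.$$
This is a probability measure carried by the fibre of $\omega$. It does not depend on $x$, by Lemma 1.1.1 and the invariance of $\lambda$.

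**Lemma 2.1.1.** *The function $\omega\mapsto P_\omega(B)$ is lower semi-continuous if $B$ is open, and Borel if $B$ is Borel.*

*Proof.* Pulling $B$ back to $\Omega_N$, we may take $L=N$. Suppose that $B$ is open and $P_{\pi(x)}(B)>t$. Choose a compact set $T\subset G$ with $xT\subset B$ and $\lambda(T)>t$. The set $\{y:yT\subset B\}$ is open, since $T$ is compact. Its image is an open neighbourhood of $\pi(x)$ on which $P_\omega(B)>t$.

The sets $B$ for which the function is Borel form a Dynkin system containing the open sets. Hence they include all Borel sets. ∎

We may now define
$$\nu_L(B):=\int_\Omega P_\omega(B)\,d\nu,\qquad I(g)(\omega):=\int_{\Omega_L} g\,dP_\omega .$$
By monotone convergence, $\nu_L$ is a measure and $\int I(g)\,d\nu=\int g\,d\nu_L$ for every Borel function $g\ge0$. So $I$ induces a linear map on $L^1$ that preserves integrals. Since $P_\omega$ is a probability measure on the fibre, $\pi_*\nu_L=\nu$ and $I(g\circ\pi)=g$. By construction, $\nu_N$ is $G$-invariant and $\nu_L$ is its image.

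### 2.2. Product formula

*Proof of Theorem 1 (1) and (2).* Let $f\in L^\times$ have minimal polynomial $T^n+a_1T^{n-1}+\dots+a_n$ over $K$. At the points where $|f|>1$, apply (0) to $-f=\sum_i a_if^{1-i}$. We get, on all of $\Omega_L$,
$$\log^+|f|\le\log^+|n|+\sum_i\log^+|a_i|.$$
The right-hand side is integrable because $\pi_*\nu_L=\nu$. The same applies to $1/f$, so $\log|f|$ is integrable. Thus $S_L$ is a topological adelic curve and $(\pi,I)$ is a morphism.

Now $\pm a_n$ is a product of $n$ conjugates of $f$, possibly repeated. The invariance of $\nu_N$ gives
$$d_S(a_n)=n\,d_{S_N}(f)=n\,d_{S_L}(f).$$
So $S_L$ is proper if $S$ is. Assertion (2) is the case $L=N$ of §2.1 and Proposition 1.2.1. ∎

### 2.3. Uniqueness

We use one standard fact: on a compact space, integration against a Radon measure commutes with suprema of upward directed families of non-negative lower semi-continuous functions ([Fol99], §7.2). The last step below adapts the argument of Kakutani and Kodaira on the regularity of Haar measure [KK44].

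*Proof of Theorem 1 (3).* Let $\nu'$ be an invariant Borel measure with image $\nu$. Suppose that $\nu'$ is Radon or that $\nu$ is $\sigma$-finite. In both cases $\nu'(B)=\sup_Z\nu'(B\cap\pi^{-1}Z)$, where $Z$ runs over the compact subsets of $\Omega$. The same formula holds for $\nu_L$, by its definition and the inner regularity of $\nu$. We may therefore assume that $\Omega$ and $\Omega_L$ are compact and that the measures are finite.

Apply the standard fact to $\lambda$, and then to $\nu$ by means of Lemma 2.1.1. For every directed family of open sets we obtain
$$\nu_L\Big(\bigcup_jU_j\Big)=\sup_j\nu_L(U_j).\tag{1}$$
Each open set is the directed union of the open sets whose closures it contains. So the finite measure $\nu_L$ is inner regular on open sets, hence Radon.

Let $U\subset\Omega_L$ be open. For an open normal subgroup $H\subset G$, the set $U_H:=\{x:xH\subset U\}$ is open and $H$-stable, so
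$$P_{\pi(x)}(U_H)=\frac1{[G:H]}\sum_{\sigma\in G/H}\mathbf 1_{U_H}(x\sigma).$$
Integrating against $\nu'$ gives
$$\nu_L(U_H)=\nu'(U_H).\tag{2}$$

The $U_H$ form a directed family with union $U$. By (1), there are $H_1\supset H_2\supset\cdots$ such that $V:=\bigcup_nU_{H_n}$ has the same $\nu_L$-measure as $U$. Put $H_\infty:=\bigcap_nH_n$ and $W:=UH_\infty$, so that $V\subset U\subset W$.

For $h\in H_\infty$, the set $Uh\smallsetminus V=(U\smallsetminus V)h$ is $\nu_L$-null. Applying (1) to the finite unions of the $Uh$ gives $\nu_L(W)=\nu_L(V)$. Moreover $W=\bigcup_nW_{H_n}$, because every neighbourhood of $H_\infty$ contains some $H_n$. By (2), the two measures agree on $V$ and on $W$. They therefore agree on $U$, and hence on all Borel sets. ∎

# Part 2. Harder-Narasimhan filtrations

This part is independent of the first. The curve $S$ is assumed to be proper, except in §4.4.

## 3. Arakelov degree

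We express the determinant of every subquotient through vectors of the ambient space (§3.1). This shows at once that degrees exist and that they satisfy the inequality we need (§3.2).

### 3.1. Pseudo-norms

Fix $v\in M_K$ and a finite-dimensional $K$-vector space $E$. We recall the definitions of [Séd24, Séd25].

A *pseudo-norm* on $E$ is given by an $A$-module $\mathcal E$ generated by a basis of $E$, together with a norm on $\widehat E=\mathcal E\otimes_A\widehat\kappa$. For $x\in\mathcal E$, the number $\|x\|$ is the norm of the image of $x$. For $x\notin\mathcal E$, it is $+\infty$. The dual module and dual norm define a pseudo-norm $\|\cdot\|_*$ on $E^\vee$.

Let $H\subset V\subset E$ be subspaces, and let $r=\dim V/H$. Finitely generated torsion-free $A$-modules are free, so $\mathcal E\cap H$ and $\mathcal E\cap V$ are free direct summands of $\mathcal E$. They define subspaces $\widehat H\subset\widehat V\subset\widehat E$. The subquotient $V/H$ carries the module $(\mathcal E\cap V)/(\mathcal E\cap H)$ and the quotient norm of $\widehat V/\widehat H$. This construction is transitive.

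The line $\det(V/H)$ carries the top exterior power of that module. The norm of $\zeta\in\det(\widehat V/\widehat H)$ is the infimum of $\|y_1\|\cdots\|y_r\|$ over the $y_i\in\widehat V$ whose classes have wedge product $\zeta$.

In products of pseudo-norms we agree that $0\cdot(+\infty)=+\infty$.

**Lemma 3.1.1.** *Let $\eta$ be a generator of $\det(V/H)$, with $\eta=1$ if $r=0$. Then*
$$\|\eta\|=\inf\big\{\|x_1\|\cdots\|x_r\|\ :\ x_i\in V,\ \bar x_1\wedge\dots\wedge\bar x_r=\eta\big\}.\tag{3}$$

*Proof.* The inequality $\le$ holds by definition. For the converse, assume that $r\ge1$ and $\|\eta\|<+\infty$.

If $\|\eta\|=0$, then $\eta=a\,\bar e_1\wedge\dots\wedge\bar e_r$ with $a\in\mathfrak m$ and $e_i\in\mathcal E\cap V$. The tuple $(ae_1,e_2,\dots,e_r)$ gives the value $0$.

Otherwise, take $y_i\in\widehat V$ representing the image of $\eta$. Since $\kappa$ is dense in $\widehat\kappa$, we can approximate them by images of vectors $x_i\in\mathcal E\cap V$. Then $\bar x_1\wedge\dots\wedge\bar x_r=u\eta$ with $|u|$ arbitrarily close to $1$, and we replace $x_1$ by $x_1/u$. ∎

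The set of tuples in (3) does not depend on $v$ or on the pseudo-norm.

### 3.2. The degree inequality

An *adelic vector bundle* on $S$ is a space $E$ with a pseudo-norm $\|\cdot\|_\omega$ at each $\omega\in\Omega$, subject to local freeness, continuity and domination conditions ([Séd25], §6.1). We use only the following part of that definition.

- **(a)** For $x\in E$, the function $\omega\mapsto\|x\|_\omega$ is upper semi-continuous.
- **(b)** For non-zero $x\in E$ and $\varphi\in E^\vee$, the functions $\log\|x\|_\omega$ and $\log\|\varphi\|_{\omega,*}$ are almost everywhere bounded above by integrable functions.

**Proposition-Definition 3.2.1.** *For $H\subset V\subset E$ and $\eta$ as above, the function $\log\|\eta\|_\omega$ is integrable. The Arakelov degree*
$$\widehat{\deg}(V/H):=-\int_\Omega\log\|\eta\|_\omega\,d\nu$$
*does not depend on $\eta$. For any subspaces $F,H\subset V$, it satisfies*
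$$\widehat{\deg}(V/H)\ \ge\ \widehat{\deg}\big(F/(F\cap H)\big)+\widehat{\deg}\big(V/(F+H)\big).\tag{4}$$

*Proof.* By (a) and (3), $\|\eta\|_\omega$ is an infimum of upper semi-continuous functions, hence Borel. Fix one tuple $(e_i)$ in (3). By (b), it gives an integrable upper bound for $\log\|\eta\|_\omega$.

For the lower bound, choose $\varphi_1,\dots,\varphi_r\in E^\vee$ vanishing on $H$, with $\varphi_i(e_j)=\delta_{ij}$. By (b) there are integrable functions $g_i$ such that, outside one null set, $|\varphi_i(x)|_\omega\le e^{g_i(\omega)}\|x\|_\omega$ for all $x\in E$. Every tuple in (3) satisfies $\det(\varphi_i(x_j))=1$. Expanding this determinant and using (0), we find
$$\log\|\eta\|_\omega\ge-\log^+|r!|_\omega-\sum_ig_i(\omega).$$
This proves integrability. Independence of $\eta$ is the product formula.

Finally, consider the exact sequence
$$0\to F/(F\cap H)\to V/H\to V/(F+H)\to0.$$
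Let $\eta',\eta''$ generate the determinants of the outer terms, and let $\eta$ correspond to $\eta'\otimes\eta''$. A tuple for $\eta'$ followed by a tuple for $\eta''$ is a tuple for $\eta$. So (3) gives
$$\|\eta\|_\omega\le\|\eta'\|_\omega\,\|\eta''\|_\omega,\tag{5}$$
and (4) follows by integration. ∎

## 4. Slopes

We turn (4) into an inequality between minimal slopes (§4.1) and deduce the filtration (§4.2). The Hermitian case (§4.3) and the Nevanlinna variant (§4.4) follow.

### 4.1. Minimal slope

The *slope* of a non-zero subquotient $W$ is $\widehat\mu(W)=\widehat{\deg}(W)/\dim W$. Its *minimal slope* $\widehat\mu_{\min}(W)$, abbreviated to $m(W)$, is the infimum of the slopes of its non-zero quotients. We put $m(0)=+\infty$, so that $m(0)>m(W)$ whenever $W\neq0$.

**Lemma 4.1.1.** *For subspaces $F,H\subset V$ of $E$, we have*
$$m(V/H)\ge\min\{m(F),\,m(V/(F+H))\}.$$

*Proof.* Let $H\subset H'\subsetneq V$. The dimensions of $F/(F\cap H')$ and $V/(F+H')$ add up to that of $V/H'$. By (4), one of these two spaces is non-zero and has slope at most $\widehat\mu(V/H')$. The first is a quotient of $F$, and the second is a quotient of $V/(F+H)$. ∎

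Taking $H=0$, and then $V=F+H$, we obtain a rule for extensions and a rule for quotients:
$$m(V)\ge\min\{m(F),m(V/F)\},\tag{E}$$
$$m((F+H)/H)\ge m(F).\tag{Q}$$

### 4.2. Harder-Narasimhan filtration

*Proof of the first assertion of Theorem 2.* We argue by induction on $\dim E$, the case $E=0$ being trivial. Let $E\ne0$. Choose $F$ maximal among the subspaces with $m(F)>m(E)$. The zero subspace is one of these, and $E$ is not.

**Existence.** If $F\subsetneq V\subset E$, then $m(V)\le m(E)<m(F)$ by maximality. So (E) forces $m(V/F)\le m(E)$. On the other hand, $m(E/F)\ge m(E)$ by (Q). Hence $E/F$ is semistable and $m(E/F)=m(E)$.

By induction, $F$ has a flag of the required kind. If $F\neq0$, its last quotient has minimal slope at least $m(F)>m(E)$, by (Q). Appending $E$ gives the desired flag.

**Uniqueness.** Take any flag as in the theorem, and put $t=m(E/E_{n-1})$. Repeated use of (E) gives $m(E_{n-1})>t$ and $m(E)\ge t$. By (Q), $m(E)=t$. If $V\not\subset E_{n-1}$, then (Q) and semistability give
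$$m(V)\le m\big((V+E_{n-1})/E_{n-1}\big)\le t .$$
So $E_{n-1}$ is the largest subspace whose minimal slope exceeds $m(E)$, that is, $E_{n-1}=F$. The rest of the flag is determined by induction. ∎

### 4.3. The Hermitian case

*Proof of the second assertion of Theorem 2.* It suffices to show that $\widehat\mu(W)=m(W)$ for every semistable subquotient $W$.

We first check that the degree is additive. Consider a Hermitian or ultrametric normed space and a subspace $Y$. Any basis can be replaced by one that begins with a basis of $Y$, has the same wedge product, and has no larger product of norms:

- In the Hermitian case, take a suitably scaled orthogonal basis and use Hadamard's inequality.
- In the ultrametric case, it suffices by iteration to treat a hyperplane $Y=\ker\varphi$. Choose the basis vector $y_j$ maximising $|\varphi(y_j)|/\|y_j\|$. Replace each other $y_i$ by $y_i-\varphi(y_i)\varphi(y_j)^{-1}y_j$, which lies in $Y$ and has norm at most $\|y_i\|$. Then reorder and adjust a sign.

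So when $H\subset F$, inequality (5) is an equality wherever its terms are finite and non-zero, hence almost everywhere. The degree is therefore additive.

Now let $W$ be semistable. Choose a non-zero $F\subset W$ of least dimension with $\widehat\mu(F)\ge\widehat\mu(W)$. Its non-zero proper subspaces have slope less than $\widehat\mu(W)$. By additivity, its non-zero quotients have slope at least $\widehat\mu(W)$. Thus
$$\widehat\mu(W)\le m(F)\le m(W)\le\widehat\mu(W).\qquad∎$$

### 4.4. Variant in Nevanlinna theory

Let $(S_i)_{i\in I}$ be topological adelic curves with fields $K_i$, let $\mathcal U$ be an ultrafilter on $I$, and let $K$ be a subfield of $\prod_{\mathcal U}K_i$. Let $\Gamma$ be the quotient of $\prod_{\mathcal U}\mathbb R$ by its bounded elements. It is a totally ordered real vector space. Assume that $(d_{S_i}(a_i))_i$ vanishes in $\Gamma$ for all $a\in K^\times$. In ([Séd25], §7.4), the $S_i$ come from discs of varying radius, $K=\mathcal M(\mathbb C)$, and the assumption follows from Jensen's formula.

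An adelic vector bundle on this family is a finite-dimensional $K$-space $E$, with adelic vector bundles $E^{(i)}$ on the $S_i$ and an isomorphism $E\otimes_K\prod_{\mathcal U}K_i\cong\prod_{\mathcal U}E^{(i)}$. The degree of a subquotient is the class in $\Gamma$ of $(-\int\log\|\eta_i\|_\omega\,d\nu_i)_i$, where $(\eta_i)$ represents a generator of its determinant. Minimal slopes are taken in the Dedekind-MacNeille completion of $\Gamma\cup\{\pm\infty\}$.

**Proposition 4.4.1.** *The first assertion of Theorem 2 holds in this setting.*

*Proof.* Representatives of a basis of a subspace of $E$ span subspaces of the $E^{(i)}$. Dimensions, inclusions, sums and intersections are preserved for $\mathcal U$-almost all $i$, because ranks are detected by finitely many minors. The proofs of integrability and of (5) did not use properness, so they apply on each $S_i$. Integrating (5) gives (4) in $\Gamma$.

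The proof of Lemma 4.1.1 compares slopes in $\Gamma$ before taking an infimum, so it is unchanged. The argument of §4.2 uses only (E), (Q) and the fact that the order is total. ∎

# Appendix

## A. Why the original statements need correcting

### A.1. Slopes cannot replace minimal slopes

Consider $\mathbb Q$ with its usual places. Let $V_r=\mathbb Q^r$ carry the maximum norm at every place. This adelic vector bundle is ultrametric at the finite places.

The quotient of $V_r$ by a coordinate hyperplane has degree $0$. So $m(V_r)\ge0$ by (E), and $m(F)\le0$ for every non-zero $F\subset V_r$ by (Q). Hence $V_r$ is semistable with minimal slope $0$. On the other hand, using $e_1\wedge e_2=\frac12(e_1-e_2)\wedge(e_1+e_2)$ at the real place gives
$$t:=\widehat\mu(V_2)\ge\tfrac12\log2>0.$$

**Uniqueness fails.** Both $0\subset V_3$ and $0\subset V_2\subset V_3$ have semistable quotients with strictly decreasing $\widehat\mu$.

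**Existence fails.** Define $E$ from $V_3$ by changing the real norm to $\max\{|x|,|y|,e^{-t}|z|\}$. The line $D=\mathbb Qe_3$ has degree $t$, and $E/D=V_2$. Suppose that a flag of $E$ has semistable quotients with strictly decreasing $\widehat\mu$. Let $i$ be the least index with $D\subset E_i$. By (Q) and semistability,
$$\widehat\mu(E_i/E_{i-1})\ge m(E_i/E_{i-1})\ge t.$$

If $i>1$, then $\widehat\mu(E_1)>t$ and $E_1\cap D=0$. By (4), the image of $E_1$ in $V_2$ has slope greater than $t$. This is impossible, since $V_2$ has slope $t$ and its lines have degree at most $0$.

So $i=1$ and $m(E_1)>0$, which forces $E_1=D$ by (Q). What remains is a flag of $V_2$ with strictly decreasing slopes, all less than $t$. But the trivial flag has slope $t$, and every line $F\subset V_2$ satisfies $\widehat\mu(F)\le0\le\widehat\mu(V_2/F)$. This is a contradiction.

### A.2. Invariant measures over a base that is not $\sigma$-finite

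Let $K=\mathbb C(T)$ and $L=\overline K$. Let $\Omega=\mathbb P^1(\mathbb C)$ be discrete, with $|f|_z=e^{-\operatorname{ord}_zf}$ and the counting measure, which is Radon.

Put $\nu'(B)=\nu_L(B)$ if $\pi(B)$ is countable, and $\nu'(B)=+\infty$ otherwise. This is an invariant Borel measure with image $\nu$.

If $u$ is a coordinate with $u(z)=1$, then $z$ has $n$ extensions to $K(u^{1/n})$. So every fibre of $\pi$ is infinite, and the invariant measure $P_z$ has no atoms. A set $B$ with exactly one point in each fibre is closed, and it satisfies $\nu_L(B)=0$ and $\nu'(B)=+\infty$.
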